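\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,esint}

\theoremstyle{plain}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Rn}{\R^n}
\newcommand{\Om}{\Omega}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cost}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\esssup}{\operatornamewithlimits{ess\,sup}}

\title[Obstacles without time regularity]{Gradient Estimates for
Obstacles without Time Regularity}
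\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Calder\'on--Zygmund estimates for obstacle problems of
evolutionary $p$-Laplace type, $1<p<\infty$, with obstacles that are
merely measurable in time. The spatial oscillation of the obstacle
controls the gradient of the solution, and the solution belongs to the
same class as the obstacle.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the integrability of the gradient in the obstacle
problem for the evolutionary $p$-Laplace equation
\[
\frac{\partial u}{\partial t}=\dv(|\nabla u|^{p-2}\nabla u)
\]
and its relatives. The solution $u$ is the least supersolution above a
given obstacle $\psi$. In the stationary problem $\nabla\psi\in L^q$
implies $\nabla u\in L^q$ for every $q>p$; see \cite{BDM}, and
\cite{Boc} for linear equations. We ask what takes the place of this
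theorem when the obstacle depends on time in an irregular way.

Lindqvist and Parviainen \cite{LP} showed that an obstacle with no
regularity in time still has a canonical solution: the least
supersolution is also the limit of the solutions with time mollified
obstacles. The pointwise theory is by now well developed. Kuusi,
Mingione and Nystr\"om \cite{KMN} found sharp moduli of continuity for
continuous obstacles, and Avelin and Parviainen \cite{AP} recently
proved a Wiener criterion for the equation. The $L^q$ theory, on the
other hand, has relied on the time derivative. The basic theorem is due
to B\"ogelein, Duzaar and Mingione \cite{BDM}. It gives
$\nabla u\in L^q_{\rm loc}$ when $p>2n/(n+2)$, $\nabla\psi\in L^q$ and
$\partial_t\psi\in L^{q/(p-1)}$. An integrable time derivative is also
assumed in the extensions \cite{Bar,BC,Sch}.

The condition on $\partial_t\psi$ cannot simply be deleted. In
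Section~\ref{sec:special} we construct a continuous obstacle whose
gradient lies in every $L^q$, $q<\infty$, while $\nabla u$ lies in no
$L^q$ with $q>p$. The reason is that a bump of slope $\la$ and radius
$r$, however short its life, leaves a trace in the solution that lasts
for the time $\la^{2-p}r^2$. We shall prove that nothing else can go
wrong. Whenever the mean oscillation of $\psi(\cdot,t)$ over a ball
$B_r(x)$ exceeds $\la r$, mark the cylinder
\[
B_r(x)\times(t-\la^{2-p}r^2,\,t+\la^{2-p}r^2),
\]
and let $E_\la(\psi)$ be the part of $\Rn\times(0,T)$ that gets marked.
We make the following
\[
\textsf{Assumption:}\qquad
[\psi]_q^q:=\sum_{j\in\mathbf Z}2^{jq}\,|E_{2^j}(\psi)|<\infty .
\]
It never compares the values of $\psi$ at two different times.

Our main result, Theorem~\ref{thm:main}, concerns the least solution of
\[
\partial_tu-\dv\A(t,\nabla u)\ge\dv F,\qquad u\ge\psi ,
\]
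in a convex cylinder, with zero values on the parabolic boundary. For
all $1<p<q<\infty$ we obtain the scale invariant estimate
\begin{equation}\label{eq:main}
\iint|\nabla u|^q+[u]_q^q\le C\,[\psi]_q^q+C\iint|F|^{q/(p-1)} .
\end{equation}
The same quantity measures the obstacle and the solution, so that no
regularity is lost. The vector field $\A$ only has to be monotone and
of growth $p-1$. The assumption holds in each of the following cases
(Proposition~\ref{prop:classes}).
\begin{itemize}
\item \textsf{No regularity in time:} $\sup_t|\nabla\psi(\cdot,t)|\in L^q$.
An example is $c(t)\phi(x)$, with $\phi\in W^{1,q}_0$ and $c$ bounded
and measurable.
\smallskip
\item \textsf{Half a derivative:} $\nabla\psi\in L^q$ and
$D_t^{1/2}\psi\in L^{2q/p}$. Here the order $1/2$ cannot be lowered.
\smallskip
\item \textsf{A weak derivative:} $\nabla\psi\in L^q$ and
$\partial_t\psi=\dv Y$ with $Y\in L^{q/(p-1)}$. This contains the
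condition in \cite{BDM}.
\end{itemize}
It was observed in \cite{LP} that convergence of the obstacles in
$L^p(0,T;W^{1,p})$ does not force the solutions to converge, although
the stationary analogue is true. Convergence with respect to
$[\,\cdot\,]_q$ does, by Theorem~\ref{thm:stability}. Interior estimates
in arbitrary domains are given in Theorem~\ref{thm:local}.

The usual proofs of such estimates, going back to \cite{Iwa,CP,AM},
compare $u$ on small cylinders with solutions of the homogeneous
equation. The cost of removing the obstacle is then expressed through
$\partial_t\psi$. We keep the obstacle, and for each level $\La$ we
compare $u$ with a single global solution whose Lipschitz constant is
of order $\La$. The decisive point is an energy identity,
Lemma~\ref{lem:energy}. If two obstacles differ by at most $\Psi$, it
charges only $|\nabla\Psi|^p+|\partial_t\Psi^2|$, and the obstacles
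themselves are never differentiated. The other ingredients are borrowed:
the translation argument of the Hilbert--Haar theory \cite{HS}, Lipschitz
truncation \cite{AF,KL}, maximal functions of the type studied in
\cite{DS}, and the idea of interpolating between an energy bound and a
Lipschitz bound \cite{Tar}.

Translations and the comparison principle are essential in the proof.
Accordingly, we treat neither systems nor coefficients depending on $x$.

\section{Preliminaries}

Fix $1<p<q<\infty$ and put $p'=p/(p-1)$. The vector field $\A(t,\xi)$ is
measurable in $t$ and continuous in $\xi\in\Rn$. Suppressing $t$, we
assume that for some $\nu>0$
\[
(\A(\xi)-\A(\xi'))\cdot(\xi-\xi')\ge0,\quad
\A(\xi)\cdot\xi\ge\nu|\xi|^p,\quad
|\A(\xi)|\le\nu^{-1}|\xi|^{p-1}.
\]
Unless otherwise indicated, the constants $A$, $C$ and $c$ depend only on
$n,p,q,\nu$. A number is \emph{dyadic} if it is of the form $2^j$,
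$j\in\mathbf Z$. We write $s_\pm=\max\{\pm s,0\}$.

The set $\Om\subset\Rn$ is open and bounded. It is \emph{convex}, except
in Theorem~\ref{thm:local}. Put
\[
\Om_T=\Om\times(0,T),\qquad S=\Rn\times(0,T),\qquad
d(x)=\dist(x,\Rn\setminus\Om).
\]
Functions on $\Om_T$ are extended by zero to $S$. A function is
\emph{$M$-Lipschitz} if it is so on $\Rn$ for each fixed $t$, and
\emph{Lipschitz} if this holds for some $M$. Nothing is implied about the
dependence on $t$.

\begin{defi}
Let $v$ be a Borel function on $\Om_T$, integrable on each time slice.
For $(x,t)\in S$ and $r,\la>0$ define
\begin{align*}
\beta_v(x,t,r)&=\frac1r\,\inf_{c\in\R}\fint_{B_r(x)}|v(y,t)-c|\,dy,\\
Q^\la_r(x,t)&=B_r(x)\times\{s\in(0,T):|s-t|<\la^{2-p}r^2\},\\
E_\la(v)&=\bigcup\,\{Q_r^\la(x,t):\beta_v(x,t,r)>\la\},\qquad
[v]_q^q=\sum_{\la\text{ dyadic}}\la^q|E_\la(v)| .
\end{align*}
\end{defi}

The sets $E_\la(v)$ are open. Since the obstacle will only be imposed
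almost everywhere, one may compute $[\psi]_q$ with any representative.

\begin{lem}\label{lem:cover}
Let $A\ge1$ and $G\ge0$. Suppose that $\beta_v(x,t,r)\le A\la$ whenever
the mean value of $G$ over $Q^\la_{4r}(x,t)$ is at most $\la^p$. Then
\[
\la^p|E_{A\la}(v)|\le C(n,p,A)\iint_{\{G>\la^p/2\}}G .
\]
\end{lem}

\begin{proof}
The sets $Q^\la_r$ are the balls of the metric
$\max\{|x-y|,(\la^{p-2}|t-s|)^{1/2}\}$ on $S$, and
$|Q^\la_{ar}|\le a^{n+2}|Q^\la_r|$ for $a\ge1$. Take
$a=\max\{4,A^{1-p/2}\}$. If $\beta_v(x,t,r)>A\la$, then the ball
$Q=Q^\la_{ar}(x,t)$ contains $Q_r^{A\la}(x,t)$, and
\[
\iint_{Q\cap\{G>\la^p/2\}}G\ge\tfrac12\la^p|Q^\la_{4r}|
\ge\tfrac12a^{-n-2}\la^p|Q| .
\]
Apply Vitali's covering lemma to compact subsets of $E_{A\la}(v)$.
\end{proof}

\begin{lem}\label{lem:elementary}
The quantity $[\,\cdot\,]_q$ has the following properties.
\begin{enumerate}[\rm(i)]
\item If $v\in L^1(0,T;W^{1,1}_0(\Om))$, then
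$\|\nabla v\|_{L^q}\le C[v]_q$.
\item $\sup_t\|v(\cdot,t)\|_{L^1}$ is bounded in terms of $[v]_q$,
$\Om$ and $T$.
\item $[\min\{v,k\}]_q\le[v]_q$ for $k\ge0$. If
$v_j(\cdot,t)\to v(\cdot,t)$ in $L^1$ for each $t$, then
$[v]_q\le\liminf[v_j]_q$.
\item If $v$ is Lipschitz, then the sets $E_\la(v)$ are bounded, they are
empty for large $\la$, and $[v]_q<\infty$.
\item $[v+w]_q\le C([v]_q+[w]_q)$.
\item There are linear operators $v\mapsto v^\eps$ such that, if
$[v]_q<\infty$, then $v^\eps$ is Lipschitz, vanishes outside $\Om_T$,
satisfies $[v^\eps]_q\le C[v]_q$, and tends to $v$ in $L^1$ as
$\eps\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
In (i) we have $\beta_v(x,t,r)\to c(n)|\nabla v(x,t)|$ a.e.\ as $r\to0$,
by the $L^1$-differentiability of Sobolev functions. For (ii), let
$x\in\Om$ and $r=2\diam\Om$. Then
$\beta_v(x,t,r)=\|v(\cdot,t)\|_{L^1}/(r|B_r|)$. If this exceeds a dyadic
$\la$, then $[v]_q^q\ge\la^q|B_r|\min\{T,\la^{2-p}r^2\}$, which bounds
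$\la$. In (iii), truncation does not increase $\beta_v$, and each point
of $E_\la(v)$ belongs to $E_\la(v_j)$ for large $j$. In (iv), $\beta_v$
is bounded, and it is $O(r^{-n-1})$ for large $r$. Hence
$|E_\la(v)|=O(\la^{-n/(n+1)})$ as $\la\to0$.

For the rest, note that if $\beta_v(x,t,r)>A\la$ always implies
$Q_r^\la(x,t)\subset E$, then $|E_{A\la}(v)|\le C(A)|E|$. This is
Lemma~\ref{lem:cover} with $G=4^{n+3}\la^p\one_E$. It gives (v), since
$\beta_{v+w}\le\beta_v+\beta_w$. It also gives
$[v*\rho_\eps]_q\le C[v]_q$ for a standard mollifier in the variable
$x$, because
\[
\beta_{v*\rho_\eps}(x,t,r)\le A\,\beta_v(x,t,2\max\{r,\eps\}).
\]
To keep the support in $\Om$, assume $0\in\Om$ and first replace $v$ by
$\tilde v(x,t)=a^{-1}v(ax,t)$, where $a=1+C(\Om)\eps$. As
$\beta_{\tilde v}(x,t,r)=\beta_v(ax,t,ar)$, we have
$[\tilde v]_q\le[v]_q$. The function $v^\eps=\tilde v*\rho_\eps$ is
Lipschitz by (ii).
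\end{proof}

The next lemma is a parabolic Poincar\'e inequality which holds at every
instant.

\begin{lem}\label{lem:poincare}
Let $G\in L^p(0,T;W^{1,p}_0(\Om))\cap C([0,T];L^1(\Om))$ satisfy
$\partial_tG=\dv Y+\mu$ in $\Om_T$, where $Y\in L^{p'}$ and
$\mu\in L^1$. If
\[
\fint_{Q^\la_{4r}(x_0,t_0)}\bigl(|\nabla G|^p+|Y|^{p'}+\la r|\mu|\bigr)
\le M\la^p,
\]
then $\beta_G(x_0,t_0,r)\le C(n,p,M)\la$.
\end{lem}

\begin{proof}
Write $Q^\la_{4r}(x_0,t_0)=B_{4r}\times I$ and $a=\la r$. Choose
$t_1\in I$ with $\fint_{B_{4r}}|\nabla G(\cdot,t_1)|^p\le M\la^p$. If
$B_{2r}\subset\Om$, let $b$ be the mean of $G(\cdot,t_1)$ over $B_{4r}$.
Otherwise let $b=0$; by convexity, a fixed portion of $B_{4r}$ then lies
outside $\Om$. In both cases Poincar\'e's inequality gives
$\fint_{B_{4r}}|G(\cdot,t_1)-b|\le Ca$.

Let $\zeta\in C_0^\infty(B_{2r})$ be a cut-off function for $B_r$, and
put $P(s)=\sqrt{s^2+a^2}$. Then $P'(G-b)\zeta$ is an admissible test
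function, $|P'|\le1$ and $|P''|\le1/a$. We obtain
\begin{multline*}
\Bigl|\Bigl[\int P(G-b)\zeta\,dx\Bigr]_{t_1}^{t_0}\Bigr|
\le C\iint_{B_{4r}\times I}
\Bigl(\frac{|Y||\nabla G|}a+\frac{|Y|}r+|\mu|\Bigr)\\
\le C\la^pa^{-1}|I||B_r|\le Ca|B_r| .
\end{multline*}
Thus $\fint_{B_r}|G(\cdot,t_0)-b|\le Ca$.
\end{proof}

We shall work with penalized equations. Let $R(x,t,s)$ be measurable in
$(x,t)$, nonincreasing and uniformly Lipschitz continuous in $s$, with
$R(\cdot,\cdot,0)\in L^2(\Om_T)$. For $F\in L^{p'}(\Om_T)$ the problem
\begin{equation}\label{eq:reaction}
\partial_th-\dv\A(\nabla h)=\dv F+R(x,t,h),\qquad h(\cdot,0)=0,
\end{equation}
has a unique solution in
$L^p(0,T;W_0^{1,p}(\Om))\cap C([0,T];L^2(\Om))$, by the theory of
monotone operators \cite[Chapter 2]{Lio}. The comparison principle
follows on testing with the positive part of a difference. Here and
below, test functions depending on the solution are justified in the
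usual way by Steklov averages.

\section{Lipschitz obstacles}

In this section we prove \eqref{eq:main} for the penalized problem with a
Lipschitz obstacle. The constant will depend neither on the Lipschitz
constant nor on the penalty. We begin with the translation argument.

\begin{lem}\label{lem:haar}
Let $h$ solve \eqref{eq:reaction} with $F=0$. Suppose that, for some
$M,N\ge0$, for all $x,y\in\Om$ and all $t,s$,
\begin{gather*}
R(y,t,s+M|x-y|)\le R(x,t,s)+N|x-y|,\\
\pm R(x,t,\pm Md(x))\le Nd(x).
\end{gather*}
Then $h$ is $(M+NT)$-Lipschitz.
\end{lem}

\begin{proof}
Let $\ell$ be the distance to a supporting hyperplane of $\Om$. It is
affine in $\Om$ and $\ell\ge d$. Hence $b=(M+Nt)\ell$ satisfies
$\partial_tb-\dv\A(\nabla b)=N\ell\ge R(x,t,b)$, and $h\le b$. In the
same way $h\ge-b$. Taking the infimum over $\ell$ we get
$|h|\le(M+Nt)d$.

Fix $y\in\Rn$ and put $w(x,t)=h(x+y,t)-h(x,t)-(M+Nt)|y|$. By the bound
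just proved, $w_+$ vanishes outside the convex set $D=\Om\cap(\Om-y)$. In
$D$ we have
\begin{multline*}
\partial_tw-\dv\bigl(\A(\nabla h(x+y,t))-\A(\nabla h(x,t))\bigr)\\
=R(x+y,t,h(x+y,t))-R(x,t,h(x,t))-N|y|,
\end{multline*}
and the right-hand side is nonpositive where $w>0$. Testing with $w_+$
gives $w\le0$.
\end{proof}

The first hypothesis holds with $N=0$ if $R$ is a sum of nonincreasing
functions of $s-g_i(x,t)$, each $g_i$ being $M$-Lipschitz.

A bounded function $\Psi\ge0$ on $S$ is called a \emph{gauge} if it is
Lipschitz and $\Psi^2$ is uniformly Lipschitz continuous in $t$. Its
\emph{cost} at the level $\la$ is the function
\[
\Cost_\la(\Psi)=|\nabla\Psi|^p+|\partial_t\Psi^2|
+2\la^p\one_{\{\Psi>0\}} .
\]
The maximum of finitely many gauges is a gauge, and its cost is at most
the sum of the costs. For dyadic $\la$ put
\[
N_\la(v)=\la^p\sum_{m\ge0}2^{m(p+q)/2}\,|E_{2^m\la}(v)| .
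\]
Since $q>p$, a change in the order of summation gives
\begin{equation}\label{eq:sumN}
\sum_{\la\text{ dyadic}}\la^{q-p}N_\la(v)\le C[v]_q^q .
\end{equation}

\begin{lem}\label{lem:gauge}
Let $v$ be Lipschitz and vanish outside $\Om_T$, and let $\la$ be dyadic.
There is a gauge $\Psi=\Psi_\la[v]$ with
$\iint_S\Cost_\la(\Psi)\le CN_\la(v)$ such that, at each fixed time and
for all $x,y\in\Rn$, $r>0$,
\begin{align}
|v(x)-v_{B_r(x)}|&\le C\la r+\Psi(x),\label{eq:g1}\\
|v(x)-v(y)|&\le C\la|x-y|+\Psi(x)+\Psi(y),\label{eq:g2}\\
|v(x)|&\le C\la d(x)+\Psi(x).\label{eq:g3}
\end{align}
Here $v_B$ is the mean over $B$. At points outside $E_\la(v)$ the
corresponding term $\Psi$ may be omitted.
\end{lem}

\begin{proof}
For $\mu>0$ define $\Theta_\mu\ge0$ by
\[
\Theta_\mu(x,t)^2=\inf\bigl\{\mu^2|x-y|^2+\mu^p|t-s|:
(y,s)\in S\setminus E_\mu(v)\bigr\}.
\]
This gauge vanishes outside $E_\mu(v)$, and it satisfies
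$|\nabla\Theta_\mu|\le\mu$ and $|\partial_t\Theta_\mu^2|\le\mu^p$. Let
$\theta=(q-p)/(2p+4)$ and
$\Phi=\max_{m\ge0}2^{\theta m}\Theta_{2^m\la}$. Only finitely many of
these functions are nonzero. Since $\theta\max\{p,2\}\le(q-p)/2$, we have
$\iint\Cost_\la(\Phi)\le CN_\la(v)$.

If $\beta_v(x,t,r)>\mu$, then $Q^\mu_r(x,t)\subset E_\mu(v)$, and
therefore $\mu r\le\Theta_\mu(x,t)$. Put $r_j=2^{-j}r$ and
$\beta_j=\beta_v(x,t,r_j)$. It follows that the terms $r_j\beta_j$ with
$\mu<\beta_j\le2\mu$ add up to at most $4\Theta_\mu(x,t)$. Hence
\[
\sum_{j\ge0}r_j\beta_j\le2\la r+4\sum_{m\ge0}\Theta_{2^m\la}(x,t)
\le2\la r+C\Phi(x,t),
\]
and the sum is at most $2\la r$ if $(x,t)\notin E_\la(v)$. Telescoping
over the balls $B_{r_j}(x)$ gives \eqref{eq:g1}, with $\Psi$ a large
multiple of $\Phi$. For \eqref{eq:g2} use in addition
$|v_{B_r(x)}-v_{B_r(y)}|\le Cr\beta_v(x,t,2r)$, where $r=|x-y|$. For
\eqref{eq:g3}, let $x\in\Om$ and $r=2d(x)$. Then $v$ vanishes on a fixed
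portion of $B_r(x)$, so that $|v_{B_r(x)}|\le Cr\beta_v(x,t,r)$.
\end{proof}

By \eqref{eq:g2} and \eqref{eq:g3}, the $C\la$-Lipschitz function
\[
v_\la(x,t)=\sup_y\bigl\{v(y,t)-\Psi_\la[v](y,t)-C\la|x-y|\bigr\}
\]
satisfies
\begin{equation}\label{eq:trunc}
|v-v_\la|\le\Psi_\la[v],\qquad v_\la\le C\la d .
\end{equation}

We come to the energy identity. Given a function $z$ and a gauge $\Psi$,
put
\begin{gather*}
\eta^\pm=(\pm z-\Psi)_+^2-\tfrac12(\pm z-2\Psi)_+^2,\\
\vp^\pm=\min\{2(\pm z-\Psi)_+,\,z_\pm\},\qquad \vp=\vp^+-\vp^- .
\end{gather*}
Regarding these as functions of $z$ and $\Psi$, one checks that
\begin{equation}\label{eq:eta}
\partial_z\eta^\pm=\pm\vp^\pm,\qquad
|\partial_\Psi\eta^\pm|\le\min\{2\Psi,\vp^\pm\},\qquad
(\vp^\pm)^2\le4\eta^\pm .
\end{equation}
The bound by $2\Psi$ is the reason for the second term in $\eta^\pm$.
Thanks to it, only $\Psi^2$ is differentiated in time, and no factor $z$
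appears.

\begin{lem}\label{lem:energy}
Let $z\in L^p(0,T;W^{1,p}(\Om))\cap C([0,T];L^2(\Om))$ satisfy
$\partial_tz=\dv X+g$, with $X\in L^{p'}$ and $g\in L^2$. Let $H(s)=s$,
or $H(s)=\sqrt{2s+a^2}-a$ with $a>0$, and put
$\phi=\pm H'(\eta^\pm)\vp^\pm$. Then
\[
\partial_tH(\eta^\pm)=\dv(\phi X)-X\cdot\nabla\phi+g\phi+\omega,
\qquad|\omega|\le H'(0)\,|\partial_t\Psi^2|,
\]
in $\Om_T$. If $z$ has zero lateral boundary values, the identity holds
in $S$.
\end{lem}

\begin{proof}
By \eqref{eq:eta}, $\phi$ is a Lipschitz continuous function of
$(z,\Psi)$. If $\Psi$ is bounded away from zero, it is Lipschitz
continuous in $t$, and the identity is the chain rule, with
$\omega=H'(\eta^\pm)\,\partial_\Psi\eta^\pm\,\partial_t\Psi$. In general,
apply this to $\sqrt{\Psi^2+\delta}$ and let $\delta\to0$. The functions
$\phi$ converge uniformly, their gradients converge weakly in $L^p$, and
a subsequence of the functions $\omega$ converges weakly$^*$ in
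$L^\infty$.
\end{proof}

The lemma will be applied to $z=u-h$, with
$W=\A(\nabla u)-\A(\nabla h)$ as the main part of $X$. Almost everywhere
in $\{|z|\le\Psi\}$ we have $\nabla\vp=0$. In $\{|z|>\Psi\}$ the gradient
$\nabla\vp$ is either $\nabla z$ or $2(\nabla z\pm\nabla\Psi)$. Suppose
that $h$ is $M$-Lipschitz. We always have $W\cdot\nabla z\ge0$, and there
is $A_0\ge1$ such that $W\cdot\nabla z\ge\frac\nu2|\nabla u|^p$ when
$|\nabla u|>A_0M$. Put
\[
U=|\nabla u|^p\,\one_{\{|z|>\Psi,\ |\nabla u|>A_0M\}} .
\]
In $\{|z|>\Psi\}$ we have $|\nabla z|^p+|W|^{p'}\le C(M^p+U)$. Since
$\nabla\Psi=0$ a.e.\ in $\{\Psi=0\}$, Young's inequality yields
\begin{equation}\label{eq:mono}
W\cdot\nabla\vp\ge c\,U
-C\bigl(|\nabla\Psi|^p+M^p\one_{\{\Psi>0\}}\bigr).
\end{equation}

\begin{theo}\label{thm:apriori}
Let $\psi$ be Lipschitz and vanish outside $\Om_T$, let
$F\in C_0^\infty(\Om_T;\Rn)$ and $k>0$. Let $u$ solve \eqref{eq:reaction}
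with $R=k(\psi-s)_+$. Then \eqref{eq:main} holds with $C=C(n,p,q,\nu)$.
\end{theo}

\begin{proof}
By Lemma~\ref{lem:haar}, applied to $k(\psi-s)_++\dv F$, the function $u$
is Lipschitz. In particular it is continuous and $[u]_q<\infty$. Let
$K\ge1$ be a dyadic number, to be chosen at the end. \emph{No constant
below depends on $K$.} Fix a dyadic $\La$ and put
\begin{gather*}
\la=K^{-n}\La,\qquad E=E_\la(u),\\
\Psi=\max\bigl\{\Psi_\La[\psi],\Psi_{K\La}[u]\bigr\},\qquad
\Cost=\Cost_\La(\Psi).
\end{gather*}
Thus $\iint\Cost\le C(N_\La(\psi)+N_{K\La}(u))$.

\smallskip
\emph{Step 1: the comparison function.} We work at a fixed time $t$. Let
$(y,t)\notin E$, $x\ne y$ and $r=|x-y|$. The ball $B'=B_{r/K}(x)$ is
contained in $B=B_{2r}(y)$. By \eqref{eq:g1} at the levels $\la$ and
$K\La$, and because $\beta_u(y,t,2r)\le\la$,
\begin{gather*}
|u(y)-u_B|\le C\la r,\qquad|u_B-u_{B'}|\le CK^n\la r,\\
|u_{B'}-u(x)|\le CK\La\,\frac rK+\Psi(x).
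\end{gather*}
Hence $|u(x)-u(y)|\le M|x-y|+\Psi(x)$, where $M=C\La$ with a large
constant $C$. Define the $M$-Lipschitz functions
\begin{align*}
w^+(x,t)&=\inf\{u(y,t)+M|x-y|:(y,t)\notin E\},\\
w^-(x,t)&=\sup\{u(y,t)-M|x-y|:(y,t)\notin E\}.
\end{align*}
They are semicontinuous, hence measurable. We have just proved the first
of the relations
\[
w^--\Psi\le u\le w^++\Psi,\qquad
w^\pm=u\ \text{ outside }E,\qquad\mp w^\pm\le Md .
\]
The other two follow from \eqref{eq:g2} and \eqref{eq:g3} at points
outside $E$. Let $\psi_\La$ be the truncation of $\psi$ from
\eqref{eq:trunc}. For $l>0$ let $h$ solve \eqref{eq:reaction} without the
term $\dv F$ and with
\[
R=k(\psi_\La-s)_++l(w^--s)_+-l(s-w^+)_+ .
\]
By Lemma~\ref{lem:haar} with $N=0$, \emph{$h$ is $M$-Lipschitz}, whatever
$k$ and $l$ are.

\smallskip
\emph{Step 2: the energy.} The difference $z=u-h$ satisfies
\[
\partial_tz=\dv(W+F)+g,\qquad g=k(\psi-u)_+-R(x,t,h).
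\]
Where $z>\Psi$ we have $\psi-u<\psi_\La-h$ and $h<w^+$, so that
$g\le-l(w^--h)_+$. Likewise $g\ge l(h-w^+)_+$ where $z<-\Psi$. Therefore
$g\vp\le0$ everywhere, and $|g\vp|\ge l\vp^2$ outside $E$. Use
Lemma~\ref{lem:energy} with $H(s)=s$, add the identities for the two
signs, and integrate over $S$. Since $\eta^\pm\ge0$ and $\eta^\pm=0$ at
$t=0$, inequality \eqref{eq:mono} gives
\[
\iint(c\,U+|g\vp|)\le C\iint\Cost-\iint F\cdot\nabla\vp .
\]
The gradient $\nabla\vp$ is bounded independently of $l$. Hence
$\vp\to0$ in $L^2(S\setminus E)$ as $l\to\infty$. Every weak limit of
$\vp$ in $L^p(0,T;W^{1,p}_0(\Om))$ thus vanishes a.e.\ outside $E$, and
so does its gradient. Consequently
$\iint_{S\setminus E}F\cdot\nabla\vp\to0$. In $E$ we use
\[
|F||\nabla\vp|\le\tfrac c2\,U+C\,\Cost+C(\La|F|+|F|^{p'}).
\]
Let $0<\delta<1$. The last bracket is at most $2\delta\La^p$ where
$|F|\le\delta\La^{p-1}$, and at most $C(\delta)|F|^{p'}$ elsewhere. For
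the function
\[
\mathcal D=U+|g\vp|+\Cost+|F|^{p'}\one_{\{|F|>\La^{p-1}\}}
\]
we have arrived at
\begin{multline}\label{eq:D}
\limsup_{l\to\infty}\iint\mathcal D\le
C\bigl(N_\La(\psi)+N_{K\La}(u)+\delta\La^p|E|\bigr)\\
+C(\delta)\iint_{\{|F|>\delta\La^{p-1}\}}|F|^{p'} .
\end{multline}

\smallskip
\emph{Step 3: the oscillation of $u$.} Suppose that the mean of
$\mathcal D$ over $Q^\La_{4r}(x_0,t_0)=B_{4r}\times I$ is at most
$\La^p$. We claim that $\beta_u(x_0,t_0,r)\le A\La$ for a dyadic constant
$A\ge1$.

Put $a=\La r$, $H(s)=\sqrt{2s+a^2}-a$ and $G^\pm=H(\eta^\pm)$. By
\eqref{eq:eta}, the function $\phi$ in Lemma~\ref{lem:energy} satisfies
\begin{gather*}
|\phi|\le\sqrt2\,\one_{\{|z|>\Psi\}},\qquad a|\phi|\le|\vp|,\\
|\nabla G^\pm|+a|\nabla\phi|
\le C(|\nabla z|+|\nabla\Psi|)\one_{\{|z|>\Psi\}} .
\end{gather*}
So that lemma gives $\partial_tG^\pm=\dv Y+\mu$, where $Y=\phi(W+F)$ and
\[
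|\nabla G^\pm|^p+|Y|^{p'}+a|\mu|\le C(\La^p+\mathcal D).
\]
By Lemma~\ref{lem:poincare}, $\beta_{G^\pm}(x_0,t_0,r)\le C\La$. Moreover
$|G^\pm-z_\pm|\le2\Psi+a$, and $u=h+z_+-z_-$ with $\beta_h\le M$. It
remains to show that $\fint_{B_r}\Psi(\cdot,t_0)\le Ca$.

There is $t_1\in I$ with $\fint_{B_{4r}}\Cost(\cdot,t_1)\le\La^p$. Then
$\Psi(\cdot,t_1)$ vanishes on half of $B_{4r}$, and Poincar\'e's
inequality gives $\fint_{B_{4r}}\Psi(\cdot,t_1)\le Ca$. Since
$|\partial_t\sqrt{\Psi^2+a^2}|\le\Cost/a$, we get
\[
\fint_{B_{4r}}\Psi(\cdot,t_0)\le Ca+|I|\La^p/a\le Ca .
\]
The claim is proved.

\smallskip
\emph{Step 4: summation.} By Step 3 and Lemma~\ref{lem:cover},
$\La^p|E_{A\La}(u)|\le C\iint\mathcal D$ for every $l$. Insert
\eqref{eq:D}, multiply by $\La^{q-p}$, and sum over all dyadic $\La$.
With \eqref{eq:sumN} we obtain
\[
[u]_q^q\le C[\psi]_q^q+C\bigl(K^{p-q}+\delta K^{nq}\bigr)[u]_q^q
+C(\delta)\iint|F|^{q/(p-1)} .
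\]
Choose first $K$ large and then $\delta$ small. The middle term, being
finite, can be absorbed. Lemma~\ref{lem:elementary}(i) completes the
proof.
\end{proof}

\section{Irregular obstacles}

We now allow any obstacle with $[\psi]_q<\infty$. It may be unbounded and
change sign.

\begin{defi}
Let $\mathcal S_\psi$ be the class of all $v\in L^p(0,T;W^{1,p}(\Om))$
such that $v\ge\psi$ a.e.,
\[
\partial_tv-\dv\A(\nabla v)\ge\dv F
\]
in the sense of distributions in $\Om_T$, and $v\ge0$ on the parabolic
boundary. The last condition means that $v_-\in L^p(0,T;W_0^{1,p}(\Om))$
and that $\|v_-(\cdot,t)\|_{L^1}$ has the essential limit $0$ as $t\to0$.
A member of $\mathcal S_\psi$ which lies a.e.\ below every other member
is the \emph{least solution}.
\end{defi}

For $\psi\ge0$ the boundary condition is automatic. In the setting of
\cite{LP} we recover the least solution $w^*$ defined there. Indeed,
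$w^*\in L^p(0,T;W^{1,p}_0(\Om))$ by \cite[Section 4]{LP}, and every weak
supersolution agrees a.e.\ with its lower semicontinuous regularization
\cite{Kuu}.

\begin{theo}\label{thm:main}
Let $1<p<q<\infty$, and let $\Om$ be bounded and convex. Suppose that
$[\psi]_q<\infty$ and $F\in L^{q/(p-1)}(\Om_T;\Rn)$. Then the least
solution $u$ exists and belongs to $L^q(0,T;W_0^{1,q}(\Om))$. It has a
representative for which
\[
\iint_{\Om_T}|\nabla u|^q+[u]_q^q\le
C\,[\psi]_q^q+C\iint_{\Om_T}|F|^{q/(p-1)},
\]
where $C$ depends only on $n,p,q,\nu$.
\end{theo}

\begin{proof}
For $k=1,2,\dots$ let $u_k$ solve \eqref{eq:reaction} with
$R=k(\min\{\psi,k\}-s)_+$. Let $u_k^\eps$ be the solution obtained when
$\psi$ is replaced by $\psi^\eps$ from Lemma~\ref{lem:elementary}(vi),
and $F$ by $F^\eps\in C_0^\infty$, where $F^\eps\to F$ in $L^{q/(p-1)}$.
Theorem~\ref{thm:apriori} applies to $u_k^\eps$; in particular
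$\nabla u_k^\eps$ is bounded in $L^p$. Testing with $z=u_k^\eps-u_k$
gives
\begin{multline*}
\frac12\sup_t\int z^2\,dx\le\iint|F^\eps-F||\nabla z|\\
+k\iint\bigl|(\min\{\psi^\eps,k\}-u_k)_+-(\min\{\psi,k\}-u_k)_+\bigr|\,|z| .
\end{multline*}
The difference in the last integral tends to zero in $L^2$, by dominated
convergence. So $u_k^\eps\to u_k$ in $C([0,T];L^2(\Om))$, and $u_k$
satisfies \eqref{eq:main} by Lemma~\ref{lem:elementary}.

The sequence $u_k$ increases, by comparison. According to
Lemma~\ref{lem:elementary}(ii) it converges in $L^1(\Om)$ at each time.
The limit $u$ belongs to $L^q(0,T;W^{1,q}_0(\Om))$ and satisfies
\eqref{eq:main}. We have to identify it.

Let $0\le\zeta\in C_0^\infty(\Om_T)$. In the rest of the proof the
constants $C_\zeta$ may depend on $\zeta$, $\Om_T$ and on the right-hand
side of \eqref{eq:main}. The equation shows that the penalty terms
$f_k=k(\min\{\psi,k\}-u_k)_+$ satisfy $\iint f_k\zeta\le C_\zeta$. Hence
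$u\ge\psi$ a.e. To pass to the limit in the flux we use the test function
of Boccardo and Murat \cite{BM}. Put $z=u_k-u_j$ and
$W=\A(\nabla u_k)-\A(\nabla u_j)$. Testing with
$\zeta\max\{-\delta,\min\{z,\delta\}\}$ bounds the integral of
$\zeta\,W\cdot\nabla z$ over $\{|z|<\delta\}$ by $C_\zeta\delta$. On the
remaining set we use H\"older's inequality. The result is
\begin{equation}\label{eq:BM}
0\le\iint\zeta\,W\cdot\nabla z\le
C_\zeta\bigl(\delta+|\{|z|\ge\delta\}|^{1-p/q}\bigr).
\end{equation}
Thus this integral tends to zero as $j,k\to\infty$. Along a subsequence
$\A(\nabla u_k)$ has a weak limit $\bar\A$ in $L^{p'}$, and
$\iint\zeta\A(\nabla u_k)\cdot\nabla u_k$ converges. Letting first $j$
and then $k$ tend to infinity, we find that
\begin{equation}\label{eq:minty}
\lim_{k\to\infty}\iint\zeta\A(\nabla u_k)\cdot\nabla u_k
=\iint\zeta\bar\A\cdot\nabla u .
\end{equation}
Minty's monotonicity argument gives $\bar\A=\A(\nabla u)$. Since
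$f_k\ge0$ and $u\ge u_1$, it follows that $u\in\mathcal S_\psi$.

Finally, let $v\in\mathcal S_\psi$. The function $(u_k-v)_+\le|u_k|+v_-$
has zero lateral and initial values, and $f_k=0$ where it is positive.
Subtract the inequality for $v$ from the equation for $u_k$ and test with
$\min\{(u_k-v)_+,1\}$. We get $u_k\le v$, and so $u\le v$.
\end{proof}

The next result is a parabolic counterpart of the elliptic stability
theorem discussed in \cite[Section 4]{LP}.

\begin{theo}\label{thm:stability}
In Theorem~\ref{thm:main}, assume that $\A$ is strictly monotone. Let
$[\psi^{(j)}-\psi]_q\to0$, and let $u^{(j)}$ be the least solution with
the obstacle $\psi^{(j)}$. Then $u^{(j)}\to u$ in
$L^s(0,T;W^{1,s}_0(\Om))$ for every $s<q$.
\end{theo}

\begin{proof}
The numbers $[\psi^{(j)}]_q$ are bounded. We let the constants depend on
this bound, on $F$ and on $\Om_T$. Fix a dyadic $\la$. Put
$v=(\psi^{(j)}-\psi)^\eps$ and $\Psi=b+\Psi_\la[v]$, where $b=C\la$ is
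chosen so that $|v|\le\Psi$; see \eqref{eq:g3}. By \eqref{eq:sumN},
\[
N_\la(v)\le\kappa_j:=C\la^{p-q}[\psi^{(j)}-\psi]_q^q .
\]
Let $z$ be the difference of the approximations $u_k^\eps$ belonging to
the two obstacles, and $g$ the difference of their penalty terms. As
before $g\vp\le0$, and $W\cdot\nabla\vp\ge-2|W||\nabla\Psi|$.
Lemma~\ref{lem:energy} and H\"older's inequality give
\[
\sup_t\int(|z|-\Psi)_+^2\,dx\le C(\kappa_j^{1/p}+\kappa_j).
\]
Since $\Psi=b$ outside a set of measure $C\la^{-p}\kappa_j$, we conclude
that $|\{|z|>2b\}|\le\kappa_j'$, where $\kappa_j'$ does not depend on
$k,\eps$ and tends to zero as $j\to\infty$. This bound persists as
$\eps\to0$. The proof of \eqref{eq:BM} applies equally to penalized
solutions with different obstacles, and we use it with $\delta=3b$.

Recall that for a strictly monotone and coercive field,
$(\A(\xi_k)-\A(\xi))\cdot(\xi_k-\xi)\to0$ implies $\xi_k\to\xi$. By
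\eqref{eq:minty}, the gradients of the penalized solutions therefore
converge a.e.\ along a subsequence. Fatou's lemma yields
\[
\iint\zeta\,(\A(\nabla u^{(j)})-\A(\nabla u))\cdot\nabla(u^{(j)}-u)
\le C_\zeta\bigl(\la+(\kappa_j')^{1-p/q}\bigr).
\]
Let $j\to\infty$ and then $\la\to0$. It follows that
$\nabla u^{(j)}\to\nabla u$ in measure, and these gradients are bounded
in $L^q$.
\end{proof}

For the bounded and compactly supported obstacles of \cite{LP}, convexity
matters only at the boundary.

\begin{theo}\label{thm:local}
Let $\Om$ be any bounded open set and $F=0$. Suppose that
$0\le\psi\le L$, $\spt\psi\Subset\Om_T$ and $[\psi]_q<\infty$. Then the
least solution $u$ exists, and $\nabla u\in L^q(D\times(0,T))$ for every
$D\Subset\Om$.
\end{theo}

\begin{proof}
Mollify $\psi$ in $x$, keeping the same name, and let $u$ solve
\eqref{eq:reaction} with $R=k(\psi-s)_+$. We shall bound $\nabla u$ in
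$L^p(\Om_T)$ and in $L^q(D\times(0,T))$. The constants may depend on all
the data and on cut-off functions, but not on $k$ or on the
mollification. The limit procedure of Theorem~\ref{thm:main} then applies
without change.

We have $0\le u\le L$. Let $\chi\in C_0^\infty(\Om)$ be a cut-off
function which equals one on $\spt\psi$. Testing successively with
$(L-u)\chi^p$, $\chi^p$ and $u$, we bound $\iint\chi^p|\nabla u|^p$,
$\iint k(\psi-u)_+$ and $\iint|\nabla u|^p$.

Now take any cut-off functions $\zeta,\chi\in C_0^\infty(\Om)$ with
$\chi=1$ on $\spt\zeta$, and a ball $B$ containing the
$1$-neighbourhood of $\Om$. Let $\la\ge\max\{L,1\}$ be dyadic. Construct
$\Psi=\Psi_\la[\psi]$ and $\psi_\la$ relative to $B$. Put $v=\chi u$ and
$O=\{\mathcal M|\nabla v|>\la\}$, where $\mathcal M$ is the
Hardy--Littlewood maximal operator in $x$. As is well known \cite{AF},
the function
\[
w(x,t)=\esssup_{\{y:\,(y,t)\notin O\}}\bigl(v(y,t)-C\la|x-y|\bigr)_+
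\]
equals $v$ a.e.\ outside $O$. Let $h$ solve \eqref{eq:reaction} in
$B\times(0,T)$ with
\[
R=k(\psi_\la-s)_++\la^{p-1/2}\sigma(w-s),\quad
\sigma(s)=\max\{-1,\min\{\la^qs,1\}\}.
\]
Then $0\le h\le L$, and $h$ is $M$-Lipschitz with $M=C\la$ by
Lemma~\ref{lem:haar}. For $z=u-h$ we have
$-g\vp\ge\la^{p-1/2}\sigma(w-h)\vp$ and $|\vp|\le L\le\la$. Test the
identities of Lemma~\ref{lem:energy}, for $H(s)=s$, with $\zeta^m$, where
$m=p+2pq$. By \eqref{eq:mono} and Young's inequality,
\[
c\iint U\zeta^m\le CN_\la(\psi)+
\iint\bigl(C\la^{p-1}|\vp|\zeta^{m-p}
-\la^{p-1/2}\sigma(w-h)\vp\,\zeta^m\bigr).
\]
In $O$ the last integrand is at most $C\la^{p-1/2}$. Outside $O$, on
$\spt\zeta$, we have $w-h=z$, so that its second term is nonpositive.
There the whole integrand is nonpositive if $|z|\ge\la^{-q}$ and
$\zeta^p\ge C\la^{-1/2}$. If one of these two inequalities fails, the
first term is at most $C\la^{p-1-q}$. Since $\nabla u=\nabla h$ a.e.\ in
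$\{z=0\}$, we have $U=|\nabla u|^p$ a.e.\ in
$\{\Psi=0,\ |\nabla u|>A_0M\}$. Therefore
\[
\la^p|\{\zeta=1,\ |\nabla u|>C\la\}|\le
C\bigl(N_\la(\psi)+\la^{p-1/2}|O|+\la^{p-1-q}\bigr).
\]
Let $p<s\le q$. Multiply by $\la^{s-p}$ and sum over $\la$. By
\eqref{eq:sumN} and the maximal theorem,
\[
\iint_{\{\zeta=1\}}|\nabla u|^s\le
C\Bigl(1+[\psi]_q^q+\iint|\nabla(\chi u)|^{\max\{s-1/2,\,p\}}\Bigr).
\]
Starting from the exponent $p$, we reach $q$ in finitely many steps.
\end{proof}

\section{Special cases}\label{sec:special}

We first verify the assumption for the three classes in the Introduction.
By Lemma~\ref{lem:elementary}(v), sums of such obstacles are admissible
as well.

\begin{prop}\label{prop:classes}
Let $\psi\in L^q(0,T;W_0^{1,q}(\Om))$.
\begin{enumerate}[\rm(i)]
\item If $\psi(\cdot,t)\in W^{1,q}_0(\Om)$ and
$|\nabla\psi(\cdot,t)|\le\Gamma$ for every $t$, then
$[\psi]_q^q\le CT\int_\Om\Gamma^q\,dx$.
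\item If $|\psi(x,t)-\psi(x,s)|\le H(x,t)|t-s|^{1/2}$ for all $x,s,t$,
then $[\psi]_q^q\le C\iint(|\nabla\psi|^q+H^{2q/p})$.
\item If $\psi\in C([0,T];L^1(\Om))$ and $\partial_t\psi=\dv Y$ in
$\Om_T$, then $[\psi]_q^q\le C\iint(|\nabla\psi|^q+|Y|^{q/(p-1)})$.
\end{enumerate}
\end{prop}

\begin{proof}
In case (i), Poincar\'e's inequality gives
$E_\la(\psi)\subset\{\mathcal M\Gamma>c\la\}\times(0,T)$, and the maximal
theorem applies. In case (ii), for almost every $t$ with
$|t-t_0|<16\la^{2-p}r^2$,
\[
\beta_\psi(x_0,t_0,r)\le C\fint_{B_r(x_0)}
\bigl(|\nabla\psi(\cdot,t)|+\la^{1-p/2}H(\cdot,t)\bigr).
\]
Averaging in $t$, we see that the hypothesis of Lemma~\ref{lem:cover}
holds with $G=|\nabla\psi|^p+H^2$. In case (iii) it holds with
$G=|\nabla\psi|^p+|Y|^{p'}$, by Lemma~\ref{lem:poincare}. In both cases
we multiply the conclusion of Lemma~\ref{lem:cover} by $\la^{q-p}$ and
sum, obtaining $[\psi]_q^q\le C\iint G^{q/p}$.
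\end{proof}

Case (iii) includes $\partial_t\psi\in L^{q/(p-1)}(\Om_T)$, as one sees
by integrating in $x_1$. Case (ii) includes obstacles having an extension
in time, with compact support, for which
$f=D_t^{1/2}\psi\in L^{2q/p}$. Indeed, $\psi$ is then a multiple of
$|t|^{-1/2}*f$. Fix $2<m<2q/p$. In the integral for
$\psi(x,t)-\psi(x,s)$, use H\"older's inequality where
$|\tau-t|<2|t-s|$. Elsewhere the kernel is bounded by
$C|t-s||\tau-t|^{-3/2}$. This gives (ii) with
$H=C(\mathcal M_t|f|^m)^{1/m}\in L^{2q/p}$, where $\mathcal M_t$ is the
maximal operator in time.

\medskip
\textsf{Counterexample:} The integrability of $\nabla\psi$ alone gives
nothing beyond the energy estimate, and less than half a derivative in
time does not suffice.

\begin{prop}
Consider the evolutionary $p$-Laplace equation with $p>2$ and $F=0$. Let
$\Om=(-1,2)^n$ and $T=1$.
\begin{enumerate}[\rm(i)]
\item There is $\psi\in C_0(\Om_T)$ with $\nabla\psi\in L^s$ for all
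$s<\infty$, whose least solution has $\nabla u\notin L^s_{\rm loc}$ for
every $s>p$.
\item Given $q>p$, there is $\psi\in C_0(\Om_T)$ with $\nabla\psi\in L^q$
and $\nabla u\notin L^q_{\rm loc}$, such that for every $\alpha<1/2$
\[
H_\alpha(x,t):=\sup_{s\ne t}\frac{|\psi(x,t)-\psi(x,s)|}{|t-s|^\alpha}
\in L^{2q/p}(\Om_T).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $\chi\in C_0^\infty(\Om)$ be a cut-off function for $[0,1]^n$. Let
$\omega$ be smooth and $1$-periodic, with $0\le\omega\le1$, $\omega=1$ on
$[0,\frac14]$ and $\omega=0$ on $[\frac12,\frac34]$. Given integers
$\la_j\ge1$ and numbers $0<\delta_j\le1$, put
\[
a_j=8^{-j},\quad r_j=a_j/\la_j,\quad
\tau_j=\la_j^{2-p}r_j^2=a_j^2\la_j^{-p},\quad t_j=\tfrac12+2^{-j-2}.
\]
The intervals $I_j=(t_j-\tau_j,t_j+\tau_j)$, $j\ge1$, are disjoint.
Define
\[
\psi(x,t)=\sum_{j\ge1}a_j\,\chi(x)\,\omega\Bigl(\frac{x_1}{r_j}\Bigr)
\Bigl(1-\frac{|t-t_j|}{\delta_j\tau_j}\Bigr)_+ .
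\]
This obstacle is continuous and has compact support. By
\cite[Sections 3 and 4]{LP}, its least solution $u$ is continuous, and it
is a weak solution outside $\spt\psi$. The function which equals
$a_{j+1}$ for $t\le t_j-\tau_j$ and $1$ afterwards is a supersolution
above $\psi$. Hence $u\le a_j/8$ at the time $t_j-\tau_j$.

Divide $(0,1)^n$ into cubes $P$ of side $r_j$. We claim that the mean of
$|\nabla u|^p$ over each $P\times I_j$ is at least $c\la_j^p$. Choose
nonnegative $\zeta_0,\zeta_1\in C_0^\infty(P)$ with integral one and
$|\nabla\zeta_i|\le Cr_j^{-n-1}$, where $\zeta_i$ is supported in the
interior of $\{\omega(x_1/r_j)=i\}$. Put $m_i(t)=\int u\zeta_i\,dx$. Then
$m_0(t_j-\tau_j)\le a_j/8$ and $m_1(t_j)\ge a_j$. Suppose that the mean
in question is at most $\eps\la_j^p$. Test the equation with $\zeta_0$
and the supersolution inequality with $\zeta_1$. During $I_j$ the
increase of $m_0$ and the decrease of $m_1$ are at most
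\[
C\eps^{1/p'}\la_j^{p-1}\tau_j/r_j=C\eps^{1/p'}a_j .
\]
For small $\eps$ we get $m_1-m_0\ge a_j/2$ on $(t_j,t_j+\tau_j)$.
Poincar\'e's inequality gives $\fint_P|\nabla u|\ge c\la_j$ at these
times, so that $\eps$ cannot be arbitrarily small. This proves the claim.
For $s>p$ it follows that
\[
\int_{1/4}^{3/4}\!\!\int_{(0,1)^n}|\nabla u|^s
\ge c\sum_ja_j^2\la_j^{s-p},
\qquad
\iint|\nabla\psi|^s\le C\sum_j\delta_ja_j^2\la_j^{s-p},
\]
with constants depending on $s$.

For (i), take $\la_j=2^{j^2}$ and $\delta_j=e^{-\la_j}$. For (ii), take
$\la_j=\lceil a_j^{-2/(q-p)}\rceil$ and $\delta_j=j^{-2}$. Then
$\la_j^q\tau_j=a_j^2\la_j^{q-p}$ is comparable to one, whence
$\nabla\psi\in L^q$ and $\nabla u\notin L^q_{\rm loc}$. Put $m=2q/p$. We
may assume that $1/m<\alpha<1/2$. We have
$H_\alpha\le C\sum_ja_j(\delta_j\tau_j+|t-t_j|)^{-\alpha}$, and the
integral of the $m$th power of the $j$th term is at most
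\[
Ca_j^m(\delta_j\tau_j)^{1-\alpha m}
=C\la_j^q\tau_j\,\delta_j^{1-\alpha m}\,\tau_j^{(1/2-\alpha)m}.
\]
This decays geometrically in $j$, and so $H_\alpha\in L^m(\Om_T)$.
\end{proof}

\end{document}
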